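\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\freq}{freq}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[SRB measures on surfaces without towers]{SRB measures for surface diffeomorphisms\\ without towers or coding}
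\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SRB measures, nonuniform hyperbolicity, Pesin theory, Khas'minskii's lemma}
\subjclass[2020]{37D25 (primary); 37C40, 37E30 (secondary)}

\begin{abstract}
We give a short proof of the necessary and sufficient conditions, due to Climenhaga, Luzzatto and Pesin, for a $C^{1+\alpha}$ surface diffeomorphism to have an SRB measure. The measure is obtained by pushing forward length on Lipschitz curves. A geometric series converts the pointwise recurrence hypothesis into the averaged estimate that this method needs. No Young tower, Markov partition or entropy formula is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Statements of Results}

This paper concerns the passage from hyperbolicity and recurrence of individual orbits to the existence of a Sinai--Ruelle--Bowen (SRB) measure. For surface diffeomorphisms, Climenhaga, Luzzatto and Pesin \cite{CLP} found conditions that characterize when such a measure exists, and so proved a version of a conjecture of Viana \cite{Via}. Their proof builds a Young tower. Our aim is to prove the same theorem by a direct argument.

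In \S\ref{sec:A} we state their result as Theorem~\ref{thm:A} and discuss earlier work. In \S\ref{sec:BC} we derive it from two statements. Informally, Theorem~\ref{thm:B} says that
\begin{center}
\textbf{\emph{frequent returns to a regular set produce an SRB measure,}}
\end{center}
and Theorem~\ref{thm:C} says that a non-atomic hyperbolic measure charges small domains with periodic corners. The dependence is
\[
\text{\ref{thm:B}}\Longrightarrow\text{\ref{thm:A}(1)}
\qquad\text{and}\qquad
\text{\ref{thm:B} and \ref{thm:C}}\Longrightarrow\text{\ref{thm:A}(2)}.
\]
Part~\ref{part:hyp} contains the local estimates, all of which come from one lemma about charts. Part~\ref{part:measures} proves Theorems~\ref{thm:B} and~\ref{thm:C}. The new step is in \S\ref{sec:count}. We rely on no result of \cite{CLP}, and we do not recover the additional theorems on Young towers proved there.

\section{SRB measures and recurrence: Theorem \ref{thm:A}}\label{sec:A}

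Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, of a closed Riemannian surface $M$. By \emph{length} we mean one-dimensional Hausdorff measure. The upper frequency of visits of a point $x$ to a set $K$ is
\[
\freq(x,K):=\limsup_{n\to\infty}\frac1n\#\{1\le k\le n: f^kx\in K\}.
\]

\subsection{Regular sets}

\begin{Definition}[Regular sets]\label{def:regular}
For $\chi,\eps>0$ and $\ell\in\NN$, let $\Lambda_\ell=\Lambda_\ell(\chi,\eps)$ be the set of $x\in M$ that admit a splitting $T_xM=E^s_x\oplus E^u_x$ into two lines with the following property. For all $j\in\ZZ$ and $n\ge0$, the lines $E^{s}=Df^jE^{s}_x$ and $E^{u}=Df^jE^{u}_x$ satisfy
\begin{gather*}
\|Df^n|_{E^s}\|,\ \|Df^{-n}|_{E^u}\|\le Ce^{-\chi n},\qquad
\|Df^{-n}|_{E^s}\|,\ \|Df^{n}|_{E^u}\|\ge C^{-1}e^{\chi n},\\
\measuredangle(E^s,E^u)\ge C^{-1},\qquad\text{where } C=e^{\eps(\ell+|j|)}.
\end{gather*}
Subsets of $\Lambda_\ell(\chi,\eps)$ are called \emph{$(\chi,\eps,\ell)$-regular}.
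\end{Definition}

The set $\Lambda_\ell(\chi,\eps)$ grows when $\ell$ or $\eps$ increases or $\chi$ decreases, and $f^j\Lambda_\ell\subset\Lambda_{\ell+|j|}$. The splitting is unique, since $E^s_x$ and $E^u_x$ consist of the vectors with bounded forward and bounded backward orbit, respectively. The inequalities pass to limits, so $\Lambda_\ell$ is compact and the splitting is continuous on it.

\begin{Remark}
In \cite{CLP} one starts from an invariant set carrying a hyperbolicity constant $C(x)$ and an angle bound $K(x)$, each changing by a factor of at most $e^\eps$ per iterate. Regular sets are the subsets of $\{C\le e^{\eps\ell},\,K\ge e^{-\eps\ell}\}$. This is the same notion. Such a set lies in $\Lambda_\ell$ by slow variation. Conversely, on $\bigcup_\ell\Lambda_\ell$ one may take $C(x)=K(x)^{-1}=e^{\eps\ell(x)}$, with $\ell(x)$ the least $\ell$ such that $x\in\Lambda_\ell$. Compact blocks of this kind are also used in \cite{BCS2}.
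\end{Remark}

\subsection{Local curves and SRB measures}

A \emph{local stable curve} is a $C^1$ arc that is a graph in an exponential chart and satisfies $d(f^ny,f^nz)\le Ce^{-\lambda n}d(y,z)$ for some $C,\lambda>0$, all of its points $y,z$, and all $n\geq0$. \emph{Local unstable curves} are defined using $f^{-1}$. We also put
\[
W^u(x):=\Big\{y\in M:\limsup_{n\to\infty}\tfrac1n\log d(f^{-n}x,f^{-n}y)<0\Big\}.
\]
An invariant Borel probability measure is \emph{hyperbolic} if almost every point has one negative and one positive Lyapunov exponent.

Besides the theorems of Birkhoff and Oseledets, we use three classical facts of Pesin theory \cite{Pes}; see \cite[Chapters 3, 7 and 8]{BP} and \cite{PuSh}.

\begin{enumerate}[label=\textup{\textbf{(P\arabic*)}},leftmargin=*]
\item\label{P1} Let $\mu$ be hyperbolic and $\chi,\eps>0$. Then $\mu$-almost every point whose exponents exceed $\chi$ in absolute value lies in $\bigcup_\ell\Lambda_\ell(\chi,\eps)$.
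\item\label{P2} (Stable manifold theorem.) Let $\eps$ be small enough in terms of $f$ and $\chi$. Each $x\in\Lambda_\ell(\chi,\eps)$ lies on a local stable curve $V^s_x$ and a local unstable curve $V^u_x$, tangent to $E^s_x$ and $E^u_x$. On $\Lambda_\ell$, these curves extend a uniform distance on both sides of $x$ and vary continuously in the $C^1$ topology.
\end{enumerate}
A set $X$ of such points is \emph{fat} if $\bigcup_{x\in X}V^s_x$ has positive area.
\begin{enumerate}[label=\textup{\textbf{(P\arabic*)}},leftmargin=*,start=3]
\item\label{P3} (Global manifolds and absolute continuity.) Every hyperbolic measure has a Borel set $\mathcal R$ of full measure such that, for $x\in\mathcal R$, the set $W^u(x)$ is a countable union of local unstable curves, and every Borel subset of $\mathcal R\cap W^u(x)$ of positive length is fat.
\end{enumerate}

\begin{Definition}[SRB measures]\label{def:srb}
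As in \cite{CLP}, an \emph{SRB measure} is a hyperbolic measure for which all sets of full measure are fat.
\end{Definition}

\subsection{Nice domains and the main result}

The next two definitions are also taken from \cite{CLP}.

\begin{Definition}[Nice domains]\label{def:nice}
A \emph{$(\chi,\eps,\ell,r)$-nice domain} is a closed topological disk $\Gamma_{pq}$ of diameter less than $r$, bounded by arcs of $V^s_p$, $V^u_p$, $V^s_q$ and $V^u_q$, where $p,q\in\Lambda_\ell(\chi,\eps)$ are periodic. A \emph{$(\chi,\eps,\ell,r)$-nice regular set} is a subset of $\Gamma_{pq}\cap\Lambda_\ell(\chi,\eps)$ for such a domain.
\end{Definition}

A nice domain comes with an integer $T\geq1$, a certain common multiple of the periods of $p$ and $q$. Our arguments work for any value of $T$.

\begin{Definition}[Recurrence]\label{def:rec}
A nice regular set $A$ is \emph{Lebesgue-strongly recurrent} if
\begin{enumerate}[label=(\roman*)]
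\item each point of $A$ returns to $A$ under a positive and under a negative power of $f^T$; and
\item some local unstable curve contains a set of positive length of points $x\in A$ with $\limsup_{n\to\infty}\frac1n\#\{1\le i\le n:f^{iT}x\in A\}>0$.
\end{enumerate}
\end{Definition}

\begin{maintheorem}[Climenhaga--Luzzatto--Pesin]\label{thm:A}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\chi>0$, $0<\eps<\alpha\chi/8$, $\ell\in\NN$ and $r>0$. If some $(\chi,\eps,\ell,r)$-nice regular set is Lebesgue-strongly recurrent, then $f$ has an SRB measure.
\item Suppose $f$ has an SRB measure. Then for all sufficiently small $\chi>0$ and all $\eps>0$ there is $\ell\in\NN$ such that, for each $r>0$, some $(\chi,\eps,\ell,r)$-nice regular set is Lebesgue-strongly recurrent.
\end{enumerate}
\end{maintheorem}

In \cite[Theorem A]{CLP}, part (1) is stated for small $r$ and for $\eps<\eps_1(f,\chi,\lambda)$, where $0<\lambda<\chi$ and $\eps_1\le\alpha\lambda/18$. The version above therefore contains it.

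\subsection{Historical background}\label{sec:history}

\subsubsection{Towers and coding}
The proof in \cite{CLP} establishes a quantitative shadowing theorem for pseudo-orbits, constructs a saturated rectangle and a tower over it, and applies Young's theorem \cite{You}. Ben Ovadia \cite{BO} proved in every dimension that a condition of the form (ii), with no nice domain, is equivalent to the existence of a hyperbolic SRB measure. He uses countable Markov partitions and the thermodynamic formalism of countable shifts. Apart from the precise choice of regular sets, case (a) of Theorem~\ref{thm:B} below is his result for surfaces, and our contribution to it is the proof. Case (b) is related to Tsujii's criterion \cite{Tsu}.

\subsubsection{Pushing forward length}
Averaging the images of an unstable curve goes back to Pesin and Sinai \cite{PeSi}. The method was extended to nonuniform settings in \cite{ABV,CDP}, whose main hypotheses bound time averages from below in the sense of $\liminf$. With only a $\limsup$ there is an obstacle. Different points may do well on different time scales, so Fatou's lemma gives no lower bound for the averaged mass. For maps with a dominated splitting this was overcome by inducing \cite{ADLP} (see also \cite{Pin}), and by entropy estimates combined with the Ledrappier--Young theorem \cite{BY}. Entropy methods also prove Viana's conjecture for $C^\infty$ surface diffeomorphisms, with no recurrence assumption \cite{Bur,BCS1}.

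\subsubsection{The present argument}
We remove the obstacle by letting the initial curve depend on the time scale. If returns were rare on average for \emph{every} curve, then a high frequency of returns would be exponentially unlikely. This is the mechanism of Khas'minskii's lemma for Markov processes \cite{Kha}. It needs only upper bounds, so overlapping branches do no harm and no Markov structure has to be built.

The local tools are the usual Lyapunov charts and graph transform \cite{Pes,Kat}. Lemma~\ref{lem:closing} is Katok's closing lemma \cite{Kat} with the regularity conclusion found in \cite{CLP}. Theorem~\ref{thm:C} is essentially \cite[Theorem C]{CLP}, and we keep the idea of approximating the corners of a domain by periodic points. An application of the Erd\H os--Szekeres theorem \cite{ES} replaces the shadowing of pseudo-orbits used there.

\section{Frequent returns and nice domains: Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

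Write $\Lambda^+_\ell(\chi,\eps):=\{x\in\Lambda_\ell:\freq(x,\Lambda_\ell)>0\}$. The measures that we construct have the following property:
\begin{equation}\label{AC}\tag{AC}
\begin{gathered}
\text{every Borel set $B$ with $\mu(B)>0$ contains a point $x$}\\
\text{such that $B\cap W^u(x)$ has positive length.}
\end{gathered}
\end{equation}

\begin{maintheorem}\label{thm:B}
Let $\chi>0$, $0<\eps<\alpha\chi/8$ and $\ell\in\NN$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some $C^1$ curve $V$ contains a set of positive length of points $x\in\Lambda_\ell^+$ with $T_xV=E^u_x$.
\item The points $w$ such that $d(f^nw,f^nx)=O(e^{-\chi n/2})$ as $n\to+\infty$, for some $x\in\Lambda^+_\ell$, form a set of positive area.
\end{enumerate}
Then $f$ has a hyperbolic measure satisfying \eqref{AC}.
\end{maintheorem}

\begin{Remark}
Such a measure is also SRB in the usual sense: its conditional measures on unstable manifolds are absolutely continuous. Otherwise the set where their density is infinite would violate \eqref{AC}. We will not need this.
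\end{Remark}

\begin{maintheorem}\label{thm:C}
Let $\mu$ be a non-atomic hyperbolic measure. For all sufficiently small $\chi>0$ and all $\eps>0$ there is $\ell\in\NN$ such that, for each $r>0$, some $(\chi,\eps,\ell,r)$-nice domain satisfies $\mu(\Gamma_{pq}\cap\Lambda_\ell(\chi,\eps))>0$.
\end{maintheorem}

\begin{proof}[Proof of Theorem \ref{thm:A} from Theorems \ref{thm:B} and \ref{thm:C}]
(1) The points in Definition~\ref{def:rec}(ii) belong to $\Lambda^+_\ell$. Tangent vectors to a local unstable curve have bounded backward orbits, so the curve is tangent to $E^u$ at these points. Theorem~\ref{thm:B}(a) gives a hyperbolic measure $\mu$ satisfying \eqref{AC}. If $\mu(X)=1$, apply \eqref{AC} to $X\cap\mathcal R$. By \ref{P3}, $X$ is fat. Thus $\mu$ is an SRB measure.

(2) Let $\mu_0$ be an SRB measure. Let $X$ be the set of points that lie in $\bigcup_\ell\Lambda^+_\ell(1/i,\alpha/(9i))$ for all large integers $i$. By \ref{P1} and Birkhoff's theorem $\mu_0(X)=1$, so $X$ is fat. For $w\in V^s_x$ we have $d(f^nw,f^nx)=O(e^{-n/(2i)})$ for all large $i$. There are only countably many pairs $(i,\ell)$, so hypothesis (b) holds for one of them. We obtain a hyperbolic measure $\mu$ satisfying \eqref{AC}. It has no atoms, since points have zero length.

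Apply Theorem~\ref{thm:C} to $\mu$, and put $B=\Gamma_{pq}\cap\Lambda_\ell(\chi,\eps)$. Let $A$ be the set of points of $B$ that visit $B$ with positive frequency under both $f^T$ and $f^{-T}$. Birkhoff's theorem gives $\mu(A)=\mu(B)>0$. The frequency condition is $f^T$-invariant, so along the $f^T$-orbit of a point of $A$ every visit to $B$ is a visit to $A$. Hence (i) holds, and every point of $A$ satisfies the inequality in (ii). Finally, \eqref{AC} for $A\cap\mathcal R$, together with \ref{P3}, shows that $A$ has positive length in some local unstable curve.
\end{proof}

\part{Hyperbolic Theory}\label{part:hyp}

In this part we fix $\chi>0$, $0<\eps<\alpha\chi/8$ and $\ell\in\NN$, and put
\[
\kappa:=\chi/4,\qquad \tau:=\alpha\kappa-2\eps>0 .
\]
In particular $2\eps<\kappa$. We also fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
e^{-2\kappa}+2\eta\le e^{-\kappa},\qquad e^{\kappa}+2\eta\le e^{2\kappa},\qquad
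\prod_{d\ge0}\Big(\frac{1+\eta e^{-\tau d}}{1-\eta e^{-\tau d}}\Big)^2\le2 .
\end{equation}
The plane carries the maximum norm $|\cdot|$. A vector $(u,s)$ is \emph{horizontal} if $|s|\le|u|$, and \emph{vertical} if $|u|\le|s|$.

\section{Charts along a return}\label{sec:charts}

\subsection{Lyapunov charts}

For $x\in\Lambda_k$ and $v=v^u+v^s\in E^u_x\oplus E^s_x$, let
\[
|v|_x:=\sup_{n\ge0}e^{2\kappa n}\max\{\|Df^{-n}v^u\|,\|Df^nv^s\|\}.
\]
Since $\|v^u\|,\|v^s\|\le\|v\|/\sin\measuredangle(E^s_x,E^u_x)$, Definition~\ref{def:regular} gives
\[
\tfrac12\|v\|\le|v|_x\le2e^{2\eps k}\|v\|.
\]
As $2\kappa<\chi$, the supremum is attained at a value of $n$ that is bounded on $\Lambda_k$. The norm is therefore continuous on $\Lambda_k$. Shifting the index $n$ shows that $Df$ contracts $E^s$, and $Df^{-1}$ contracts $E^u$, by the factor $e^{-2\kappa}$ in these norms.

Let $L_x\colon(\RR^2,|\cdot|)\to(T_xM,|\cdot|_x)$ be a linear isometry taking the first axis to $E^u_x$ and the second to $E^s_x$. It is unique up to two signs. Put $\Psi_x=\exp_x\circ L_x$ and $f_x=\Psi_{fx}^{-1}\circ f\circ\Psi_x$. For $x\in\Lambda_k$ and $y$ near $x$ we have $|\Psi_x^{-1}y|\le2e^{2\eps k}d(x,y)$. Since $\|L_x\|\le2$, there is a square around $0$, independent of $x$ and $k$, on which $f_x$ is defined and
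\begin{gather}
\|D\Psi_x\|\le4,\qquad\|(D\Psi_x)^{-1}\|\le4e^{2\eps k},\label{eq:Psi}\\
\|Df_x(\xi)-Df_x(\xi')\|\le He^{2\eps k}|\xi-\xi'|^\alpha.\label{eq:holder}
\end{gather}
Here $H$ depends only on $f$ and $\eps$. To get \eqref{eq:holder}, note that $\exp_{fx}^{-1}\circ f\circ\exp_x$ is uniformly $C^{1+\alpha}$ and that $fx\in\Lambda_{k+1}$. Moreover $f_x(0)=0$, and $Df_x(0)=\diag(A,B)$ with $|A|\ge e^{2\kappa}$ and $|B|\le e^{-2\kappa}$.

\subsection{Returns to a small set}

Given $z\in\Lambda_\ell$ and $b,\delta>0$, put
\[
K:=\Lambda_\ell\cap\overline{B(z,\delta)},\qquad Q:=[-b,b]^2 .
\]
A \emph{return} is a pair $(x,n)$ with $n\ge1$ and $x\in K\cap f^{-n}K$. To a return we attach, for $0\le j\le n$,
\[
d_j:=\min(j,n-j),\qquad b_j:=be^{-\kappa d_j},\qquad Q_j:=[-b_j,b_j]^2,
\]
and the charts
\[
\Psi_0=\Psi_n:=\Psi_z,\qquad \Psi_j:=\Psi_{f^jx}\quad(0<j<n).
\]
Thus all returns begin and end in the same square $Q$ of the same chart. We have $f^jx\in\Lambda_{\ell+d_j}$, so $\Psi_j$ satisfies \eqref{eq:Psi} with $k=\ell+d_j$. Also $e^{-\kappa}\le b_{j+1}/b_j\le e^\kappa$. For $j<n$ let $F_j:=\Psi_{j+1}^{-1}\circ f\circ\Psi_j$ on $Q_j$.

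\begin{Lemma}\label{lem:charts}
For each $z\in\Lambda_\ell$ and all sufficiently small $b>0$, there is $\delta\in(0,be^{-2\eps\ell}/4)$ with the following properties. At every point of $K$, the line $E^u$ has slope in $(-1,1)$ in the chart $\Psi_z$. For every return and every $0\le j<n$,
\[
F_j=\diag(A_j,B_j)+h_j,\qquad |A_j|\ge e^{2\kappa},\quad|B_j|\le e^{-2\kappa},
\]
where
\begin{equation}\label{eq:h}
\|Dh_j\|\le\eta e^{-\tau d_j}\quad\text{and}\quad|h_j|\le2\eta b_j\qquad\text{on }Q_j.
\end{equation}
\end{Lemma}

\begin{proof}
Take $\diag(A_j,B_j)=Df_{f^jx}(0)$, the linear part of the chart map $f_{f^jx}$. By \eqref{eq:holder}, on $Q_j$ the derivative of this chart map differs from its linear part by at most
\[
He^{2\eps(\ell+d_j)}b_j^\alpha=He^{2\eps\ell}b^\alpha e^{-\tau d_j}.
\]
Fix $b$ so small that this is at most $\frac12\eta e^{-\tau d_j}$. For $0<j<n-1$ we have $F_j=f_{f^jx}$ and $h_j(0)=0$, so \eqref{eq:h} follows.

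For $j=0$ the chart map is preceded by $\Psi_x^{-1}\circ\Psi_z$, and for $j=n-1$ it is followed by $\Psi_z^{-1}\circ\Psi_{f^nx}$. Choose the signs so that $L_y\to L_z$ as $y\to z$ in $\Lambda_\ell$. Then, as $\delta\to0$, both transition maps tend to the identity in $C^1$ on any fixed small neighbourhood of $z$, read in the charts. At these two steps $d_j\le1$, so the derivatives of the chart maps are uniformly bounded and equicontinuous. Hence $F_j-f_{f^jx}\to0$ in $C^1(Q_j)$, uniformly over all returns, and \eqref{eq:h} holds for small $\delta$. The claim about slopes follows from the continuity of $E^u$ on $\Lambda_\ell$.
\end{proof}

From now on $z,b,\delta$ are as in Lemma~\ref{lem:charts}.

\begin{Lemma}\label{lem:cones}
Let $D=\diag(A_j,B_j)+E$ with $\|E\|\le\eta$. Let $\xi=(u,s)\neq0$ and $D\xi=(u',s')$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\xi$ is horizontal, then $|u'|\ge e^\kappa|u|$ and $|s'|\le e^{-2\kappa}|u'|$.
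\item If $D\xi$ is vertical, then $|s|\ge e^\kappa|s'|$ and $|u|\le e^{-2\kappa}|s|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), $|u'|\ge(e^{2\kappa}-\eta)|u|\ge e^\kappa|u|$ and $|s'|\le(e^{-2\kappa}+\eta)|u|\le e^{-\kappa}|u|$. In (ii), $\xi$ is not horizontal by (i), so $|\xi|=|s|$. Then $|s'|\le(e^{-2\kappa}+\eta)|s|\le e^{-\kappa}|s|$ and $|A_ju|\le|s'|+\eta|s|\le|s|$.
\end{proof}

The lemma applies to $DF_j$. Since $Q_j$ is convex, it also applies to differences: $F_j\xi-F_j\xi'=D(\xi-\xi')$, where $E$ is an average of $Dh_j$.

\section{Branches and periodic points}\label{sec:branches}

\subsection{Images of curves}

Let $\cC$ be the space of curves $\gamma=\Psi_z(\operatorname{graph}g)$, where $g\colon[-b,b]\to[-b,b]$ is $1$-Lipschitz. It is compact in the uniform topology. Let $m_\gamma$ be normalized Lebesgue measure on $[-b,b]$, carried to $\gamma$. This measure is equivalent to length on $\gamma$, and it is weak* continuous in $\gamma$. For a finite measure $\rho$ on $\cC$, write $|\rho|$ for its mass and $m_\rho:=\int m_\gamma\,d\rho(\gamma)$.

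Let $\cC_n$ be the closed set of those $\gamma\in\cC$ such that, for $1\le j\le n$ and $w\in\gamma$,
\begin{equation}\label{eq:Cn}
\diam f^{-j}\gamma\le8be^{-\kappa j},\qquad
\|Df^{-j}_w\|,\ \|(Df^{-j}_w)^{-1}\|\ge\tfrac1{16}e^{-2\eps\ell}e^{(\kappa-2\eps)j}.
\end{equation}
The \emph{strip} of a return $(x,n)$ is $R(x,n):=\bigcap_{j=0}^nf^{-j}\Psi_j(Q_j)$.

\begin{Lemma}\label{lem:branch}
Let $\gamma\in\cC$, and let $R$ be the strip of a return $(x,n)$. Then $\gamma\cap R$ is an arc, the curve $\gamma':=f^n(\gamma\cap R)$ belongs to $\cC_n$, and
\begin{equation}\label{eq:distortion}
\tfrac12m_\gamma(R)\,m_{\gamma'}\le f^n_*(m_\gamma|_R)\le2m_\gamma(R)\,m_{\gamma'}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider a $1$-Lipschitz graph over $[-b_j,b_j]$ inside $Q_j$. By Lemma~\ref{lem:cones}(i), its image under $F_j$ is again a $1$-Lipschitz graph. By \eqref{eq:h} and \eqref{eq:eta}, the second coordinate on the image is at most $(e^{-2\kappa}+2\eta)b_j\le b_{j+1}$ in absolute value. At the two ends, the first coordinate has opposite signs and absolute value at least $(e^{2\kappa}-2\eta)b_j\ge b_{j+1}$. So the image meets $Q_{j+1}$ in a graph over all of $[-b_{j+1},b_{j+1}]$. By induction, $\gamma\cap R$ is an arc and $\gamma'\in\cC$.

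At step $j$, horizontal distances along the graph are multiplied by a factor between $|A_j|(1-\eta e^{-\tau d_j})$ and $|A_j|(1+\eta e^{-\tau d_j})$. Each value of $d_j$ occurs at most twice. By \eqref{eq:eta}, any two of the total stretching factors therefore have ratio at most $2$, which gives \eqref{eq:distortion}.

In the chart $\Psi_{n-j}$, the curve $f^{-j}\gamma'$ has diameter at most $2be^{-\kappa j}$. By Lemma~\ref{lem:cones}, read in the charts, $Df^{-j}_w$ expands vertical vectors by at least $e^{\kappa j}$, and its inverse does the same to horizontal vectors. Now \eqref{eq:Psi} and $d_{n-j}\le j$ give \eqref{eq:Cn}.
\end{proof}

Strips of different returns may overlap. We only need to cover the compact set
\[
H_n:=\big\{w:\text{for some return }(x,n),\ d(f^jw,f^jx)\le\delta e^{-2\kappa j}\text{ for }0\le j\le n\big\}
\]
with bounded multiplicity on each curve.

\begin{Proposition}\label{prop:cover}
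For all $\gamma\in\cC$ and $n\ge1$ there is a finite measure $\rho_{\gamma,n}$ on $\cC_n$ such that
\begin{equation}\label{eq:cover}
f^n_*(m_\gamma|_{H_n})\le m_{\rho_{\gamma,n}}\le8f^n_*m_\gamma .
\end{equation}
In particular $|\rho_{\gamma,n}|\le8$.
\end{Proposition}

\begin{proof}
Let $w$ and $(x,n)$ be as in the definition of $H_n$. For $0<j<n$,
\[
|\Psi_j^{-1}f^jw|\le2e^{2\eps(\ell+d_j)}\delta e^{-2\kappa j}<b_j,
\]
because $d_j\le j$ and $2\eps<\kappa$. For $j=0$ and $j=n$ we have $d(f^jw,z)\le2\delta$, so $|\Psi_z^{-1}f^jw|\le4e^{2\eps\ell}\delta<b$. Hence $w$ is interior to $R(x,n)$, and finitely many strips cover $H_n$.

Among these, choose a minimal family $R_1,\dots,R_N$ covering $\gamma\cap H_n$. If three subarcs of $\gamma$ share a point, then one lies in the union of the other two. So no point of $\gamma$ lies in more than two of the $R_i$. Let $\rho_{\gamma,n}$ give mass $2m_\gamma(R_i)$ to the curve $f^n(\gamma\cap R_i)$, for each $i$. By \eqref{eq:distortion},
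\[
f^n_*(m_\gamma|_{H_n})\le\sum_if^n_*(m_\gamma|_{R_i})\le m_{\rho_{\gamma,n}}\le4\sum_if^n_*(m_\gamma|_{R_i})\le8f^n_*m_\gamma.\qedhere
\]
\end{proof}

\subsection{Closing a return}

The next lemma is needed only for Theorem~\ref{thm:C}.

\begin{Lemma}\label{lem:closing}
There is $\ell'\ge\ell$, depending only on $\chi,\eps,\ell$, with the following property. For every invariant probability measure $\mu$, each point of $\supp(\mu|_{\Lambda_\ell})$ is a limit of periodic points in $\Lambda_{\ell'}(\kappa-2\eps,2\eps)$.
\end{Lemma}

\begin{proof}
Let $z$ be such a point, and take $b$ as small as we like. Since $\mu(K)>0$, there is a return $(x,n)$. Extend its charts and squares $n$-periodically to $j\in\ZZ$, so that $d_j\le|j|$. For $\xi_j=(u_j,s_j)\in Q_j$, $j\in\ZZ/n\ZZ$, write $h_j=(h_j^1,h_j^2)$ and set
\[
\tilde u_j:=A_j^{-1}\big(u_{j+1}-h^1_j(\xi_j)\big),\qquad\tilde s_{j+1}:=B_js_j+h_j^2(\xi_j).
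\]
By \eqref{eq:h} and \eqref{eq:eta}, this is a continuous map of $\prod_jQ_j$ into itself. Brouwer's theorem gives a fixed point, for which $F_j\xi_j=\xi_{j+1}$. Then $p:=\Psi_z(\xi_0)$ satisfies $f^np=p$ and $d(p,z)\le2b$.

By Lemma~\ref{lem:cones}, $Df^n_p$ maps the interval of horizontal lines into itself, so it fixes one of them, $E^u$. In the same way its inverse fixes a vertical line $E^s$. Along the whole orbit, read in the charts, $Df$ expands $E^u$ and $Df^{-1}$ expands $E^s$ by at least $e^\kappa$. By \eqref{eq:Psi}, the growth estimates of Definition~\ref{def:regular} hold at $f^jp$ with rate $\kappa-2\eps$ and constant $C_j:=16e^{2\eps(\ell+|j|)}$.

For the angle, take unit vectors $v^u\in E^u$ and $v^s\in E^s$ at $f^jp$. Their chart representatives have norm at least $1/4$ and lie in the cones $|s|\le e^{-2\kappa}|u|$ and $|u|\le e^{-2\kappa}|s|$, respectively. Comparing the dominant coordinate of the longer one shows that they are at least $(1-e^{-2\kappa})/4$ apart. Hence $\|v^u-v^s\|\ge(1-e^{-2\kappa})/C_j$, and the angle obeys the same bound. Any $\ell'$ with $e^{2\eps(\ell'-\ell)}\ge16/(1-e^{-2\kappa})$ will do.
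\end{proof}

\part{SRB Measures and Nice Domains}\label{part:measures}

\section{From frequent returns to a measure: Proof of Theorem \ref{thm:B}}\label{sec:proofB}

We keep the notation of Part~\ref{part:hyp}.

\subsection{Reduction to one square}

For $z,b,\delta$ as in Lemma~\ref{lem:charts} and $\theta>0$, let $Y=Y(z,\theta)$ be the set of $w$ for which some $x\in K$ satisfies
\begin{equation}\label{eq:Y}
\freq(x,K)>\theta\quad\text{and}\quad d(f^jw,f^jx)\le\delta e^{-2\kappa j}\ \text{ for all }j\ge0 .
\end{equation}
The set $Y$ lies in the interior of $\Psi_z(Q)$. It is the projection of a Borel set, so it is measurable for every finite Borel measure.

\begin{Lemma}\label{lem:reduce}
Under either hypothesis of Theorem~\ref{thm:B}, we can choose $z,b,\delta,\theta$ and $\gamma_0\in\cC$ with $m_{\gamma_0}(Y)>0$.
\end{Lemma}

\begin{proof}
Choose $b$ and $\delta$ for each $z\in\Lambda_\ell$. Finitely many of the resulting sets $K$ cover $\Lambda_\ell$. Each $x\in\Lambda_\ell^+$ thus has $\freq(x,K)>\theta$ for one of these sets and some rational $\theta>0$. If $d(f^nw,f^nx)=O(e^{-2\kappa n})$, then $f^kw\in Y(z,\theta)$ for every large $k$ with $f^kx\in K$. This includes the case $w=x$. There are only countably many choices of $(z,\theta,k)$.

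In case (b), it follows that some $Y$ has positive area. By Fubini's theorem we can take $\gamma_0$ to be a horizontal segment in the chart.

In case (a), it follows that some curve $f^kV$ is tangent to $E^u$ on a subset of $Y\cap K$ of positive length. Near each point of this subset, $f^kV$ is a $1$-Lipschitz graph in $Q$, by Lemma~\ref{lem:charts}. Countably many such arcs cover the subset, so one of them meets $Y$ in positive length. Extend it by constant functions to a curve $\gamma_0\in\cC$.
\end{proof}

\subsection{Counting returns}\label{sec:count}

Fix these choices. For $0<t<1$, put
\[
G(t):=\sup_{\gamma\in\cC}\sum_{n\ge1}t^n|\rho_{\gamma,n}|<\infty .
\]

\begin{Proposition}\label{prop:key}
We have $G(t)\ge(t^{-1/\theta}-1)^{-1}$ for all $t\in(0,1)$. In particular $\liminf_{t\to1}(1-t)G(t)\ge\theta$.
\end{Proposition}

\begin{proof}
For Borel functions $\varphi\colon M\to[0,\infty]$, define
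\[
\cL\varphi:=\sum_{n\ge1}t^n\,\one_{H_n}\cdot(\varphi\circ f^n),\qquad
\|\varphi\|_\cC:=\sup_{\gamma\in\cC}\int\varphi\,dm_\gamma .
\]
The first inequality in \eqref{eq:cover} gives, for every $\gamma\in\cC$,
\[
\int\cL\varphi\,dm_\gamma\le\sum_{n\ge1}t^n\int\varphi\,dm_{\rho_{\gamma,n}}\le G(t)\|\varphi\|_\cC .
\]
Hence $\|\cL^j\one\|_\cC\le G(t)^j$ for all $j$. Put $a:=t^{-1/\theta}-1$, and suppose that $aG(t)<1$. Then
\[
Z:=\sum_{j\ge0}a^j\cL^j\one
\]
is $m_{\gamma_0}$-integrable. We show that $Z=\infty$ on $Y$, which contradicts $m_{\gamma_0}(Y)>0$.

Let $w\in Y$, with $x$ as in \eqref{eq:Y}. If $0\le k<k'$ and $f^kx,f^{k'}x\in K$, then $f^kw\in H_{k'-k}$, by means of the return $(f^kx,k'-k)$. Now
\[
\cL^j\one(w)=\sum_{0=k_0<k_1<\dots<k_j}t^{k_j}\prod_{i=1}^j\one_{H_{k_i-k_{i-1}}}(f^{k_{i-1}}w).
\]
Suppose $x$ visits $K$ at $N_n$ of the times $1,\dots,n$. Every choice of $j$ of these times contributes at least $t^n$ to the sum. Therefore
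\[
Z(w)\ge t^n\sum_{j}\binom{N_n}{j}a^j=t^n(1+a)^{N_n}=t^{\,n-N_n/\theta}.
\]
Since $\limsup N_n/n>\theta$, the right side is unbounded in $n$.
\end{proof}

\subsection{The limit measure}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For each $t\in(0,1)$ choose $\gamma_t\in\cC$ such that $\sum_nt^n|\rho_{\gamma_t,n}|\ge G(t)/2$. Set
\[
\mu_t:=(1-t)\sum_{n\ge1}t^nf^n_*m_{\gamma_t},\qquad
\rho_t:=(1-t)\sum_{n\ge1}t^n\rho_{\gamma_t,n}.
\]
These are measures of bounded mass on the compact spaces $M$ and $\cC$. Along some sequence $t\to1$ they converge weak* to limits $\mu_*$ and $\rho$. The measure $\mu_*$ is an invariant probability measure, because $\mu_t$ has mass $t$ and $\mu_t-tf_*\mu_t=(1-t)tf_*m_{\gamma_t}$. Proposition~\ref{prop:key} gives $|\rho|\ge\theta/2$. The second inequality in \eqref{eq:cover} gives $m_{\rho_t}\le8\mu_t$. Since $m_\gamma$ is continuous in $\gamma$, we conclude that
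\[
0\neq\nu:=m_\rho\le8\mu_* .
\]

The sets $\cC_k$ are closed and decreasing, and $\rho_t(\cC\setminus\cC_k)\le8k(1-t)$. So $\rho$ is carried by $\cC_\infty:=\bigcap_k\cC_k$. By \eqref{eq:Cn}, at every point $w$ of a curve in $\cC_\infty$, both $\|Df_w^{-j}\|$ and $\|(Df_w^{-j})^{-1}\|$ grow exponentially in $j$. Oseledets' theorem for $\mu_*$ now shows that $\nu$-almost every point has a negative and a positive exponent.

It remains to keep only the part of $\mu_*$ that is seen by $\nu$. Let $g$ be the density of $\bar\nu:=\sum_{k\in\ZZ}2^{-|k|}f^k_*\nu$ with respect to $\mu_*$. Since $f^{\pm1}_*\bar\nu\le2\bar\nu$, the set $\{g>0\}$ is invariant up to a $\mu_*$-null set. Let $\mu$ be the normalized restriction of $\mu_*$ to this set. Then $\mu$ is invariant and equivalent to $\bar\nu$, and so it is hyperbolic.

If $\mu(B)>0$, then $\nu(f^kB)>0$ for some $k\in\ZZ$. Hence $m_\gamma(f^kB)>0$ for some $\gamma\in\cC_\infty$, and $B\cap f^{-k}\gamma$ has positive length. By the diameter bound in \eqref{eq:Cn}, $f^{-k}\gamma\subset W^u(x)$ for any point $x$ of this intersection. This proves \eqref{AC}.
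\end{proof}

\section{Finding a nice domain: Proof of Theorem \ref{thm:C}}\label{sec:proofC}

\subsection{Choice of constants}

Choose $\chi_*>0$ such that the points whose exponents exceed $\chi_*$ in absolute value have positive $\mu$-measure. Let $0<\chi\le\chi_*/8$ and $\eps>0$. Regularity persists when $\eps$ increases, so we may assume that $\eps$ is small enough for \ref{P2}. Put $\eps_*:=\min(\eps/2,\alpha\chi_*/16)$. By \ref{P1}, some set $P:=\Lambda_{\ell_*}(\chi_*,\eps_*)$ has positive measure. Let $S:=\supp(\mu|_P)\subset P$.

Apply Lemma~\ref{lem:closing} with the parameters $(\chi_*,\eps_*,\ell_*)$, and call the resulting level $\ell$. From now on $\Lambda_\ell$ means $\Lambda_\ell(\chi,\eps)$. Since $\chi_*/4-2\eps_*\ge\chi$ and $2\eps_*\le\eps$, we have $P\subset\Lambda_\ell$, and every point of $S$ is a limit of periodic points in $\Lambda_\ell$.

\subsection{Five points}

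Call two points \emph{asymptotic} if the distance between their orbits tends to zero in forward time or in backward time. The points asymptotic to a given $y$ form a $\mu$-null set. Indeed, by Fatou's lemma and invariance, for every $\sigma>0$,
\[
\mu\{w:d(f^nw,f^ny)\to0\}\le\liminf_{n\to\infty}\mu\big(B(f^ny,\sigma)\big)\le\sup_{x\in M}\mu\big(B(x,\sigma)\big).
\]
The right side tends to $0$ with $\sigma$, as $\mu$ has no atoms. Backward time is treated in the same way.

Let $r>0$ and $z\in S$. Take a chart centred at $z$ whose axes are tangent to $E^u_z$ and $E^s_z$. By \ref{P2}, there are a square in this chart, of diameter less than $r$ in $M$, and a neighbourhood $U$ of $z$ inside it, with the following property. For $x\in\Lambda_\ell\cap U$, the curves $V^u_x$ and $V^s_x$ contain arcs $\gamma^u_x$ and $\gamma^s_x$ through $x$ that cross the square as $\frac12$-Lipschitz graphs over the first and the second axis, respectively. These arcs vary continuously with $x$, and each $\gamma^u_x$ meets each $\gamma^s_y$ exactly once.

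Since $\mu(S\cap U)>0$, we can choose $y_1,\dots,y_5\in S\cap U$, no two of them asymptotic. Then $y_j\notin\gamma^s_{y_i}\cup\gamma^u_{y_i}$ for $i\ne j$. By continuity there are disjoint open disks $D_i\subset U$ around the $y_i$ such that
\begin{equation}\label{eq:miss}
(\gamma^s_x\cup\gamma^u_x)\cap D_j=\emptyset\qquad\text{whenever }x\in\Lambda_\ell\cap D_i\text{ and }i\ne j .
\end{equation}
Choose periodic points $p_i\in\Lambda_\ell\cap D_i$. Distinct periodic points are not asymptotic. So the five arcs $\gamma^s_{p_i}$ are disjoint, and are ordered from left to right. Likewise the five arcs $\gamma^u_{p_i}$ are disjoint, and are ordered from bottom to top.

Any sequence of five distinct numbers has a monotone subsequence of length three \cite{ES}. Hence there are indices $i,j,k$ such that $j$ lies between $i$ and $k$ in both orders. Put $p=p_i$ and $q=p_k$. The arcs $\gamma^s_p,\gamma^u_p,\gamma^s_q,\gamma^u_q$ enclose a closed topological disk $\Gamma_{pq}$ in the square, with $p$ and $q$ as opposite corners and $p_j$ in its interior. It is a $(\chi,\eps,\ell,r)$-nice domain.

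By \eqref{eq:miss}, the connected set $D_j$ misses the boundary of $\Gamma_{pq}$. It contains $p_j$, so $D_j\subset\Gamma_{pq}$. Since $y_j\in S$,
\[
\mu(\Gamma_{pq}\cap\Lambda_\ell)\ge\mu(D_j\cap P)>0 .
\]
This completes the proof of Theorem~\ref{thm:C}, and with it the proof of Theorem~\ref{thm:A}.\qed

\appendix
\section{Index of terms and symbols}

\begin{enumerate}
\item Regular sets $\Lambda_\ell$: Definition~\ref{def:regular}. The sets $\Lambda_\ell^+$ and property \eqref{AC}: \S\ref{sec:BC}.
\item Fat sets: after \ref{P2}. SRB measures: Definition~\ref{def:srb}.
\item Nice domains and nice regular sets: Definition~\ref{def:nice}. Lebesgue-strong recurrence: Definition~\ref{def:rec}.
\item Returns, the set $K$, the charts $\Psi_j$ and the squares $Q_j$: \S\ref{sec:charts}.
\item Strips, $\cC$, $\cC_n$, $m_\gamma$, $H_n$ and $\rho_{\gamma,n}$: \S\ref{sec:branches}.
\end{enumerate}

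\end{document}
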